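\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=16cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\grad}{grad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UC}{U^{\mathbb{C}}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ip}{{i\mathfrak{p}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mp}{\mathcal{M}_{i\mathfrak{p}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ddb}{\partial\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem11}{Theorem 1.1}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\title[Zariski openness without properness]{Zariski openness of semistable sets without properness}
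\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heinzner and St\"otzel proved that the semistable points for a real
reductive group acting on a K\"ahlerian space form an open set. We show,
with no compactness or properness assumption, that the complement is
analytic except where the zeros of the momentum map in nearby orbit
closures escape to infinity. In particular, every compact fiber has a
Zariski open set of semistable points. For complex groups the graph of
the quotient map always has analytic closure.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a compact Lie group with complexification $\UC$. We fix a Lie
subgroup $G=K\exp\mathfrak p$ of $\UC$ which is compatible with the Cartan
decomposition, where $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\fu$.

Let $\UC$ act holomorphically on a reduced complex space $Z$ with countable
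topology. We suppose that $Z$ carries a $U$-invariant K\"ahlerian structure
$\omega$ and an equivariant momentum map $\mu\colon Z\to\fu^*$ in the sense
of \cite[\S3]{HS07}. Thus locally $\omega=2i\ddb\rho$ for smooth strictly
plurisubharmonic functions $\rho$, called \emph{potentials}, and the
components $\mu^\xi$, $\xi\in\fu$, satisfy $\grad\mu^\xi=(i\xi)_Z$ on
$\UC$-stable complex submanifolds. We write $\mu_\ip\colon Z\to\ip^*$ for
the restriction of $\mu$ to $\ip$, and we put
$\Mp(\beta):=\mu_\ip^{-1}(\beta)$, $\Mp:=\Mp(0)$ and $\M:=\mu^{-1}(0)$. For
$C\subset Z$ let
$\cS_G(C):=\{z\in Z;\ \overline{G\cdot z}\cap C\neq\emptyset\}$.

The main result of \cite{HSt07} says that the set $\cS_G(\Mp(\beta))$ of
\emph{semistable points} is always open. One would like its complement to be
analytic. For $G=\UC$ and a compact manifold $Z$ this follows from Kirwan's
stratification \cite{Kir84}, which Paradan and Ressayre \cite{PR25} have
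extended to products of a compact manifold and a representation. Greb
\cite{Gr10} obtained even algebraic Zariski openness for algebraic actions of
$\UC$ on varieties with mild singularities when $\M$ is compact. For real
groups there are stratifications \cite{HSS08}, results for projective space
\cite{HSc10}, and a density theorem for compact $Z$ with $\M\ne\emptyset$
\cite{Wi22}. The lack of a general result for non-proper momentum maps, even
for $G=\UC$, is pointed out in \cite[\S5.C]{GM18}.

We show that there is only one obstruction. Call a subset $X$ of $Z$
\emph{$\beta$-bounded} if
\[
\bigcup_{x\in X}\overline{G\cdot x}\cap\Mp(\beta)
\]
is relatively compact in $Z$. The \emph{escape set} $\cE(\beta)$ is the
closed set of points which have no $\beta$-bounded neighborhood. Let $Z^c$
be the complex space conjugate to $Z$. A subset of $Z$ is \emph{real Zariski
closed} if it has the form $\{z;\ (z,z)\in E'\}$ for a closed complex analytic
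subset $E'$ of $Z\times Z^c$. Such a set is real analytic, and it is nowhere
dense in each irreducible component of $Z$ which it does not contain.

\begin{theorem}\label{main}
For every $\beta\in\ip^*$ the complement of $\cS_G(\Mp(\beta))$ is real
analytic in $Z\setminus\cE(\beta)$. More precisely, it is real Zariski closed
in every $\beta$-bounded open subset of $Z$. In particular, if $\Mp(\beta)$ is
compact, then $\cS_G(\Mp(\beta))$ is real Zariski open in $Z$. If $\ip$ is a
subalgebra of $\fu$, for instance if $G$ is complex or commutative, then all
this holds in the complex analytic sense.
\end{theorem}

There is a corresponding statement along connected real analytic submanifolds
of $Z$ (Theorem~\ref{relative}). The set $\cE(0)$ is nowhere dense and contains
no semistable point. The escape set cannot be omitted from the theorem: for a
free algebraic $\C^*$-action and a complete K\"ahlerian metric, the complement
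of the set of semistable points can be the product of $\C^*$ and a Cantor set
(Example~\ref{cantor}).

For $G=\UC$ we also have a statement from which no point is excluded. Let
$\pi\colon\cS_{\UC}(\M)\to Q\cong\M/U$ be the analytic Hilbert quotient.

\begin{theorem}\label{graph}
The closure $\Gamma$ of the graph of $\pi$ is a complex analytic subset of
$Z\times Q$, and the graph is Zariski open in $\Gamma$.
\end{theorem}

The largest open set over which $\Gamma\to Z$ is proper is $Z\setminus\cE(0)$.
So if $Z$ is irreducible and $\M\neq\emptyset$, then $\cE(0)$ is empty if and
only if $\cS_{\UC}(\M)$ is Zariski open and $\pi$ extends to a meromorphic map
on $Z$.

\section{Outline of the proof}

Suppose first that $\beta=0$. The gradient lines of $\|\mu_\ip\|^2$ need not
converge, so we cannot use a stratification. We work instead with the infimum
$\psi$ of the Kempf--Ness function along the orbits. For complex $G$ it is
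plurisubharmonic up to a potential, by the minimum principle. For real $G$ we
obtain such a function on $Z\times Z^c$.

Let $C\subset\Mp$ be compact and let $z$ be a point of $\overline{\cS_G(C)}$
which is not semistable. Large group elements are needed to move points near
$z$ close to $C$, and they lower the Kempf--Ness function by an amount
proportional to their length. A Schwarz lemma (section~\ref{schwarz}) shows
that this loss persists on balls of controlled radius. Consequently the Lelong
number of $\psi$ at $z$ has a positive lower bound which depends only on $C$.
By Siu's theorem all such points $z$ lie in one analytic set $E$ without
semistable points (section~\ref{compact}).

On a bounded set the semistable points are therefore open and closed in the
complement of $E$. A real analytic set may disconnect, so we still have to
cross $E$. This is done along complexified arcs in section~\ref{zariski}, using
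the analyticity of graph closures proved in section~\ref{quotient}. Arbitrary
$\beta$ are treated by the shifting procedure of \cite{HSt07}.

Several ingredients have precedents. The link between the minimum principle
and reduction appears in \cite{He98}, and real forms are studied through
complexified actions in \cite{OS00}. Analyticity of the closure of a single
orbit is proved in \cite{GMO11}. The $L^2$-argument in section~\ref{quotient}
is modelled on Demailly's approximation of plurisubharmonic functions
\cite{De92}.

\section{The Kempf--Ness function}\label{kempfness}

The closure of $G$ is compatible and has the same $\mathfrak p$ and the same
orbit closures as $G$. So we assume from now on that $G$ is closed. We
abbreviate $\cS:=\cS_G(\Mp)$. Plurisubharmonic (psh) functions are allowed to
be identically $-\infty$.

The Kempf--Ness function is the continuous function on $\UC\times Z$ given by
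\[
\Psi(u\exp i\xi,z):=\int_0^1\mu^\xi(\exp(it\xi)\cdot z)\,dt,
\qquad u\in U,\ \xi\in\fu .
\]

\begin{lemma}\label{KN}
\begin{enumerate}
\item $\Psi(gh,z)=\Psi(g,h\cdot z)+\Psi(h,z)$.
\item $\Psi(\exp i\xi,z)\ge\mu^\xi(z)$.
\item Let $h\colon M\to\UC$ and $f\colon M\to Z$ be holomorphic maps on a
complex manifold and let $\rho,\rho'$ be potentials. Then
$\Psi(h,f)+\rho\circ f-\rho'\circ(h\cdot f)$ is pluriharmonic where it is
defined.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions concern a single orbit. They are the standard cocycle
and convexity properties of $\Psi$, see \cite[\S3]{Mu00}.

For (3) let $Z$ be smooth at first, and let $a,p\colon\UC\times Z\to Z$ be the
action and the projection. The closed $(1,1)$-form
$a^*\omega-p^*\omega-2i\ddb\Psi$ is invariant under left translation by $U$ on
the first factor. By (1), the contractions of $a^*\omega$ and of $2i\ddb\Psi$
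with the vector field of $\xi\in\fu$ both equal $d(\mu^\xi\circ a)$. So the form
is annihilated by $\fu$ and, because of its type, by $\fu^\C$. Hence it is a
pull-back from $Z$. It vanishes on $\{e\}\times Z$ and is therefore zero.

In general we may take $M$ connected. Then $f$ maps the complement of a proper
analytic subset of $M$ into the regular part of one of the $\UC$-stable spaces
$Z$, $\operatorname{Sing}Z$, $\operatorname{Sing}\operatorname{Sing}Z,\dots$
Our function is pluriharmonic on this complement and continuous on $M$, hence
pluriharmonic on $M$.
\end{proof}

We call $v\colon Z\to[-\infty,\infty)$ \emph{$\omega$-psh} if $(\rho+v)\circ f$
is psh for every potential $\rho$ and every holomorphic map $f$ from a manifold
to the domain of $\rho$. We use the following minimum principle of Kiselman
\cite{Kis78} and Loeb \cite{Lo85}. \emph{Let $L$ be the product of a connected
compact Lie group and a vector group, and let $M$ be a complex manifold. If
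$\varphi$ is psh on $L^\C\times M$ and invariant under left translation by $L$,
then $\inf_{h\in L^\C}\varphi(h,\cdot)$ is psh on $M$.}

\begin{lemma}\label{inf}
For every subalgebra $\fl$ of $\fu$ the function
$\psi_\fl(z):=\inf_{\xi\in\fl}\Psi(\exp i\xi,z)\le0$ is $\omega$-psh. It vanishes
at all points $z$ with $\mu(z)|\fl=0$.
\end{lemma}

\begin{proof}
The simply connected group $L$ with Lie algebra $\fl$ is of the above type, and
we have a holomorphic homomorphism $L^\C=L\exp i\fl\to\UC$. By
Lemma~\ref{KN}(3), the function $(h,x)\mapsto\rho(f(x))+\Psi(h,f(x))$ is psh, so
the minimum principle applies. The last assertion follows from
Lemma~\ref{KN}(2).
\end{proof}

Fix a faithful unitary representation of $U$ and define, using the operator norm,
\[
\ell(g):=\log\max\{\|g\|,\|g^{-1}\|\},\qquad g\in\UC .
\]
This is a $U$-biinvariant psh exhaustion of $\UC$ with $\ell(g^{-1})=\ell(g)$ and
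$\ell(gh)\le\ell(g)+\ell(h)$. Moreover $\xi\mapsto\ell(\exp i\xi)$ is a norm on
$\fu$. We use the dual norms on $\fu^*$ and $\ip^*$.

\begin{lemma}\label{truncation}
For every compact set $N\subset Z$ there are $R>0$ and an $\omega$-psh function
$v$ which vanishes on $N$ and satisfies $\Psi(g,z)+v(g\cdot z)\le R\,\ell(g)$ on
$\UC\times Z$.
\end{lemma}

\begin{proof}
Choose $R>\max_N\|\mu\|$ and set $v(z):=\inf_{h\in\UC}(\Psi(h,z)+R\,\ell(h))$. The
infimum may be taken over the identity component, so $v$ is $\omega$-psh by the
minimum principle. It vanishes on $N$ by Lemma~\ref{KN}(2). For the inequality
take $h=g^{-1}$ in the definition of $v(g\cdot z)$.
\end{proof}

To apply Lemma~\ref{inf} to a real group we pass to $Y:=Z\times Z^c$, with
potentials $\rho(z)+\rho'(w)$. Let $\Theta$ be the Cartan involution of $\UC$. The
group $\UC\times\UC$ acts holomorphically on $Y$ by
$(g,h)\cdot(z,w)=(g\cdot z,\Theta(h)\cdot w)$, with momentum map
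$\mu_Y(z,w)=(\mu(z),-\mu(w))$. We embed $G$ by $g\mapsto(g,\Theta(g))$, so that it
acts diagonally on $Y$. From now on $\fl$ denotes the subalgebra
\[
\fl:=\{(\kappa+\xi,\kappa-\xi);\ \kappa\in\fk,\ \xi\in\ip\}
\]
of $\fu\oplus\fu$. We have
\begin{equation}\label{diagonal}
\mu_Y(z,z)(\kappa+\xi,\kappa-\xi)=2\mu^\xi(z).
\end{equation}
Thus the function $\psi_\fl$ on $Y$ satisfies
\begin{equation}\label{double}
\psi_\fl(m,m)=0\quad(m\in\Mp),\qquad
\psi_\fl(z,w)\le\Psi(g,z)+\Psi(g,w)\quad(g\in G).
\end{equation}
The inequality is obtained by writing $g=k\exp i\xi$ and taking $\kappa=0$.

\section{A Schwarz lemma}\label{schwarz}

We write $B(x,r)$ for open Euclidean balls. In each dimension we fix a smooth
function $\theta\colon\C^k\to[0,1]$ with $\theta(w)=1$ for $|w|\le\frac18$ and
$\theta(w)=0$ for $|w|\ge\frac14$. Let
\[
\chi(w):=\theta(w)\log|w|\le0 .
\]
There is a $c_0>0$ such that $w\mapsto\chi(w-a)+c_0|w|^2$ is psh for all $a\in\C^k$.

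It is essential that the constant $b$ below does not depend on $f$.

\begin{proposition}\label{persist}
Let $N\subset Z$ be compact and $\Lambda>0$. There is a $b>0$ with the following
property. Let $f$ be a holomorphic map from a neighborhood of $0\in\C^n$ to $Z$,
and let $x_j\to0$ and $g_j\in\UC$ be sequences with
\[
g_j\cdot f(x_j)\in N,\qquad t_j:=-\Psi(g_j,f(x_j))\to\infty,\qquad
\ell(g_j)\le\Lambda t_j .
\]
Then $\Psi(g_j,f)\le-t_j/2$ on $B(x_j,e^{-bt_j})$ for all large $j$.
\end{proposition}

\begin{proof}
Choose finitely many relatively compact open sets $V\subset Z$ with closed
embeddings $\zeta\colon V\to B(0,1)\subset\C^k$ such that the sets
$\{|\zeta|<\frac14\}$ cover $N$. We may assume that each $V$ carries a bounded
potential $\rho'$ such that $\rho'-\delta|\zeta|^2$ is psh for some $\delta>0$. Apply
Lemma~\ref{truncation} to the union of their closures to obtain $v$ and $R$. There
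is an $\varepsilon>0$ such that for each $V$ and each $a$ with $|a|=\frac12$ the function
\[
v_a:=v+\varepsilon\chi(\zeta-a)\le v
\]
is $\omega$-psh on $Z$. Here the second summand has compact support in $V$ and is
extended by zero. Put $R':=1+R\Lambda$ and $b:=1+R'/\varepsilon$.

Given $f$, choose $s>0$ such that $f$ maps $B:=B(0,3s)$ into the domain of a bounded
potential $\rho$. We assume $|x_j|<s$, put $f_j:=g_j\cdot f$, and write $O(1)$ for terms
bounded independently of $j$. Choose $V$ with $|\zeta(f_j(x_j))|<\frac14$. Let $r_j\le s$
be maximal such that $f_j$ maps $B(x_j,r_j)$ into $\{z\in V;\ |\zeta(z)|<\frac12\}$. We
claim that
\begin{equation}\label{radius}
\log r_j\ge-R't_j/\varepsilon+O(1).
\end{equation}
We may assume $r_j<s$. Then there is a point $y$ with $|y-x_j|=r_j$ such that
$f_j(y)\in V$ and $a:=\zeta(f_j(y))$ has norm $\frac12$. By Lemma~\ref{KN}(3),
\[
\varphi:=\rho\circ f+\Psi(g_j,f)+v_a\circ f_j
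\]
is psh on $B$. We have $\varphi\le R\Lambda t_j+O(1)$ and $\varphi(x_j)=-t_j+O(1)$.
Furthermore $\varphi(x)-\varepsilon\log|x-y|$ is bounded above near $y$, so it extends to
a subharmonic function on the intersection of $B(y,s)$ with the complex line through $y$
and $x_j$. The maximum principle gives
$\varphi(x_j)\le\sup_B\varphi+\varepsilon\log(r_j/s)$, which is \eqref{radius}.

On $B(x_j,r_j)$ the function $h:=\Psi(g_j,f)+\rho\circ f-\rho'\circ f_j$ is pluriharmonic
and differs from $\Psi(g_j,f)$ by $O(1)$. Since $v\circ f_j$ vanishes on this ball,
$\sup h-h(x_j)\le R't_j+O(1)$. For $|x-x_j|\le r_j/(8R')$, Harnack's inequality on complex
lines through $x_j$ yields
\[
h(x)\le h(x_j)+\frac1{4R'}\bigl(\sup h-h(x_j)\bigr)\le-\frac34t_j+O(1).
\]
By \eqref{radius} we have $e^{-bt_j}\le r_j/(8R')$ for large $j$.
\end{proof}

\section{Compact subsets of the zero fiber}\label{compact}

Besides the openness of $\cS$ we need the following result.

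\begin{proposition}[{\cite[Proposition 5.2]{HSt07}}]\label{neighborhood}
If $W$ is an open neighborhood of a compact $K$-stable set $C\subset\Mp$, then
$\Omega\cap\{\|\mu_\ip\|<r\}\subset W$ for some $G$-stable open neighborhood $\Omega$ of
$C$ and some $r>0$.
\end{proposition}

\begin{remark}
The set $\Omega$ contains $\cS_G(C)$, and it is $0$-bounded if $W$ is relatively compact.
Since $Z\setminus\overline{\cS}$ is $0$-bounded as well, we get
$\cE(0)\subset\overline{\cS}\setminus\cS$.
\end{remark}

\begin{lemma}\label{move}
Let $C\subset\Mp$ be compact. There are a compact set $N\subset\cS$ and a $\Lambda>0$ such
that for every $z\in\cS_G(C)$ some $g\in G$ satisfies $g\cdot z\in N$ and
$\ell(g)\le-\Lambda\Psi(g,z)$.
\end{lemma}

\begin{proof}
We may assume that $C$ is $K$-stable. Choose an open neighborhood $W$ of $C$ with compact
closure $N\subset\cS$, and let $\Omega$ and $r$ be as in Proposition~\ref{neighborhood}. Let
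$z\in\cS_G(C)\subset\Omega$ and choose $g_0\in G$ with $\|\mu_\ip(g_0\cdot z)\|\le r/4$. By
Lemma~\ref{KN}, $\Psi(g,z)\ge\Psi(g_0,z)-\frac r4\ell(gg_0^{-1})$ for all $g\in G$. Hence
$\Psi(\cdot,z)+\frac r2\ell$ attains its minimum on $G$, say at $g$. For $\xi\in\ip$ and
$t>0$ minimality gives
\[
\Psi(\exp it\xi,g\cdot z)\ge-\frac r2\,t\,\ell(\exp i\xi).
\]
Dividing by $t$ and letting $t\to0$ we find $\|\mu_\ip(g\cdot z)\|\le r/2$, so
$g\cdot z\in W$. Comparison with the identity element gives
$\Psi(g,z)+\frac r2\ell(g)\le0$. Take $\Lambda=2/r$.
\end{proof}

\begin{theorem}\label{boundary}
For every compact $C\subset\Mp$ there is a real Zariski closed set $E\subset Z$ with
\[
\overline{\cS_G(C)}\setminus\cS\ \subset\ E\ \subset\ Z\setminus\cS .
\]
If $\ip$ is a subalgebra of $\fu$, then $E$ can be chosen complex analytic.
\end{theorem}

\begin{proof}
Take $N$ and $\Lambda$ from Lemma~\ref{move} and $b$ from Proposition~\ref{persist}. Let
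$\sigma\colon\tilde Z\to Z$ be a resolution of singularities. On
$\tilde Z\times\tilde Z^c$ the function $\tilde\psi:=\psi_\fl\circ(\sigma\times\sigma)$ is
locally the sum of a psh function and a smooth one. By Siu's theorem \cite{Si74}, the points
where its Lelong number is at least $1/(2b)$ form a closed analytic set; we include the
components on which $\tilde\psi\equiv-\infty$. Since $\sigma\times\sigma$ is proper, the image
$E_0\subset Y$ of this set is analytic. We have $\psi_\fl=-\infty$ on $E_0$. The set
\[
E:=\Bigl\{z\in Z;\ (z,z)\in\bigcap_{g\in G}g\cdot E_0\Bigr\}
\]
is real Zariski closed and $G$-stable. By \eqref{double} it does not meet $\Mp$, and therefore
it does not meet $\cS$.

Since $\overline{\cS_G(C)}\setminus\cS$ is $G$-stable, it remains to show that $(z,z)\in E_0$
for each of its points $z$. By properness of $\sigma$ there is a convergent sequence $(x_j)$ in
$\tilde Z$ with $\sigma(x_j)\in\cS_G(C)$ and $\sigma(x_j)\to z$. We use coordinates centered at
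its limit. Let $g_j$ be associated with $\sigma(x_j)$ by Lemma~\ref{move}, and put
$t_j:=-\Psi(g_j,\sigma(x_j))$. Then $t_j\to\infty$. Otherwise a subsequence of $(g_j)$ would
converge to some $g\in G$, and we would have $g\cdot z\in N\subset\cS$.

Let $\varphi$ be the sum of $\tilde\psi$ and the pull-back of a negative potential of $Y$ near
$(z,z)$. It is psh and negative on a ball $B(0,2s)$ in $\tilde Z\times\tilde Z^c$. Put
$p_j:=(x_j,x_j)$. Proposition~\ref{persist} and \eqref{double} give $\varphi\le-t_j/2$ on
$B(p_j,e^{-bt_j})$ for large $j$. The supremum of $\varphi$ over $B(p_j,r)$ is a convex function
of $\log r$. So for $0<|p|<s$ and large $j$
\[
\varphi(p)\le-\frac{t_j}2\cdot\frac{\log s-\log|p-p_j|}{\log s+bt_j}\,.
\]
In the limit $\varphi(p)\le\frac1{2b}\log(|p|/s)$. Thus the Lelong number at $0$ is at least
$1/(2b)$, and $(z,z)\in E_0$.

If $\ip$ is a subalgebra, then $\psi_\ip$ is $\omega$-psh on $Z$, vanishes on $\Mp$, and satisfies
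$\psi_\ip\le\Psi(g,\cdot)$ for $g\in G$. The same argument, applied to $\psi_\ip\circ\sigma$ on
$\tilde Z$ with $p_j=x_j$, produces a complex analytic $E$.
\end{proof}

\section{The graph of the quotient map}\label{quotient}

In this section $G=\UC$. We recall the following facts from \cite{HL94,HHL94,HH96}; see also
\cite{HH99,Sj95}. There is an invariant holomorphic map $\pi\colon\cS\to Q$ onto a complex space
which induces a homeomorphism $\M/U\to Q$. Each point of $Q$ has an open neighborhood $V$ such that
$\pi^{-1}(V)$ carries a $U$-invariant potential $\rho_V$ with
$\mu^\xi(z)=\frac d{dt}\big|_0\rho_V(\exp(it\xi)\cdot z)$. On the fibers of $\pi$ this potential
attains its minimum along $\M$, and the minimum is a continuous function $\rho_Q$ on $V$ which is
strictly psh with respect to perturbations.

It follows that $\Psi(g,z)=\rho_V(g\cdot z)-\rho_V(z)$ on $\pi^{-1}(V)$, and hence
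\begin{equation}\label{reduced}
\rho_V+\psi_\fu=\rho_Q\circ\pi .
\end{equation}

We use H\"ormander's estimate \cite{Ho90} in the following form, see \cite[Appendix]{Bl05}.
\emph{Let $\varphi\not\equiv-\infty$ be psh on a pseudoconvex domain in $\C^n$. Let $\alpha$ be a
smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le H\,i\ddb\varphi$, where
$H\ge0$ is a locally bounded Borel function. Then $\bar\partial w=\alpha$ has a solution with
$\int|w|^2e^{-\varphi}\le\int He^{-\varphi}$.}

\begin{proposition}\label{closure}
Let $f\colon M\to Z$ be a holomorphic map on a complex manifold. Let $\Gamma_0$ be the graph of
$\pi\circ f\colon f^{-1}(\cS)\to Q$ and $\Gamma$ its closure in $M\times Q$. Then $\Gamma$ and
$\Gamma\setminus\Gamma_0$ are analytic in $M\times Q$.
\end{proposition}

\begin{proof}
We may assume that $M$ is connected of dimension $n$ and that $f^{-1}(\cS)\ne\emptyset$. We work near
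a point $(x_0,q)\in M\times Q$. Choose a relatively compact neighborhood $V$ of $q$ as above, with a
closed embedding $\zeta\colon V\to B(0,1)\subset\C^k$, such that $\zeta(q)=0$ and
$\rho_Q-\delta|\zeta|^2$ is psh for some $\delta>0$. The set $C:=\M\cap\pi^{-1}(\overline V)$ is
compact, and $\cS_G(C)=\pi^{-1}(\overline V)$. Let $E$ be the complex analytic set given by
Theorem~\ref{boundary}, and put $A:=f^{-1}(E)\ne M$. Inside $M\times V$ we then have
\[
\Gamma\setminus\Gamma_0=\Gamma\cap(A\times V),
\]
and $\Gamma_0$ is a closed analytic subset of $(M\setminus A)\times V$ of pure dimension $n$. By
Bishop's theorem \cite{Bi64}, such a set has analytic closure near any point near which its volume is
finite. So it suffices to bound the volume of $\Gamma_0$ near $(x_0,q)$.

Let $B$ be a small coordinate ball around $x_0$, and let $B^*$ be the complement in $B$ of the zero set
of a nonzero holomorphic function vanishing on $A\cap B$. This is a pseudoconvex domain. Put
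$D:=B^*\cap f^{-1}(\pi^{-1}(V))$ and
\[
F=(F_1,\dots,F_k):=\zeta\circ\pi\circ f\colon D\to B(0,1).
\]
Preimages of compact sets under $F$ are closed in $B^*$. If $F$ is constant on a component of $D$, then
this component is all of $B^*$ and we are done. So we exclude this case.

Let $\varphi:=(\rho+\psi_\fu)\circ f$ for a potential $\rho$ near $f(x_0)$. This function is psh and
bounded above on $B$. It is not identically $-\infty$, since $M$ is connected and $\psi_\fu$ is finite on
$\cS$. By \eqref{reduced}, $\varphi-\delta|F|^2$ is psh on $D$. Fix $p$ with $p\delta\ge2(n+1)c_0+1$. For
$|a|<\frac12$ put
\[
\varphi_a:=p\varphi+2(n+1)\chi(F-a),
\]
where the second summand is extended by zero. Then $\varphi_a$ is psh on $B^*$, and $\varphi_a-|F|^2$ is
psh on $D$. Let $\mathcal H$ be the Hilbert space of holomorphic functions $h$ on $B$ with
$\|h\|^2:=\int_B|h|^2e^{-p\varphi}<\infty$. It is nonzero \cite[\S4.4]{Ho90}. The constants $c_1,c_2,\dots$
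below are independent of $h$ and $x$.

\emph{Claim. Let $h\in\mathcal H$, $1\le m\le k$, and $x\in D$ with $|F(x)|<\frac12$. Then there is an
$h'\in\mathcal H$ with $\|h'\|\le c_1\|h\|$ which has the same value and differential at $x$ as $F_mh$.}

Put $a:=F(x)$ and $\tau:=\theta(F-a)F_mh$, extended by zero to a smooth function on $B^*$. The form
$\alpha:=\bar\partial\tau$ is supported in $T:=\{\frac18\le|F-a|\le\frac14\}$, and
$i\bar\alpha\wedge\alpha\le c_2|h|^2\mathbf 1_T\,i\ddb\varphi_a$. On $T$ the function $\chi(F-a)$ is bounded
independently of $a$. So there is a $w$ with $\bar\partial w=\alpha$ and
\[
\int_{B^*}|w|^2e^{-p\varphi}\le\int_{B^*}|w|^2e^{-\varphi_a}\le c_3\|h\|^2 .
\]
The function $h':=\tau-w$ is holomorphic and square integrable on $B^*$. It therefore extends to $B$, and
$\|h'\|\le c_1\|h\|$. Near $x$ the function $w$ is holomorphic and $|w(y)|^2|y-x|^{-2n-2}$ is integrable.
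Hence $w(x)=0$ and $dw(x)=0$, which proves the claim.

Choose balls $B''\Subset B'\Subset B$ around $x_0$. By the Noetherian property of coherent sheaves, the ideal
sheaf generated by $\mathcal H$ is generated over $B'$ by finitely many $h_0,\dots,h_d\in\mathcal H$. By
Cartan's Theorem~B and the open mapping theorem, every $h'\in\mathcal H$ can be written as $\sum a_\nu h_\nu$
with $a_\nu\in\mathcal O(B')$ and $|a_\nu|+|da_\nu|\le c_4\|h'\|$ on $B''$.

Let $x\in B''\cap D$ with $|F(x)|<\frac12$, and suppose that $x$ is not a common zero of the $h_\nu$. Renumber so
that $|h_0(x)|$ is the largest of the $|h_\nu(x)|$, and apply the claim to $h=h_0$. Then $F_m$ and
$\sum a_\nu h_\nu/h_0$ have the same differential at $x$. Since $|h_\nu/h_0|\le1$ at $x$, we obtain at this point
\[
i\ddb|F|^2\le c_5\,(\omega_0+\Phi^*\omega_{FS}).
\]
Here $\omega_0$ is the Euclidean form, $\omega_{FS}$ is the Fubini--Study form, and $\Phi:=[h_0:\dots:h_d]$. The
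common zeros of the $h_\nu$ have measure zero. So the volume of the graph of $F$ in $B''\times B(0,\frac12)$ is at
most a constant times the volume of the graph of $\Phi$ over $B''$. The latter is finite because $\Phi$ is a
meromorphic map on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
Apply Proposition~\ref{closure} to a resolution $\sigma\colon\tilde Z\to Z$. The proper map
$\sigma\times\mathrm{id}_Q$ sends the two analytic sets obtained there onto the closure of the graph of $\pi$ and
onto the complement of the graph in its closure. Remmert's proper mapping theorem finishes the proof.
\end{proof}

\section{The set of semistable points is Zariski open}\label{zariski}

In this section $G$ is a connected closed compatible subgroup of $\UC$. We use the following part of
\cite[Theorem 1.1]{HS07}:
\begin{equation}\label{descent}
Z=\cS_{\UC}(\M)\quad\text{implies}\quad Z=\cS_G(\Mp).
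\end{equation}

\begin{lemma}\label{arc}
Let $\gamma\colon(-1,1)\to Z$ be real analytic and let $C\subset\Mp$ be compact. If $\gamma(s_j)\in\cS_G(C)$ for a
sequence $s_j\to0$, then $\gamma(s)\in\cS$ for all $s\ne0$ sufficiently close to $0$.
\end{lemma}

\begin{proof}
Extend $\gamma$ holomorphically to a disc $\Delta$ around $0$. Then $f(s):=(\gamma(s),\gamma(\bar s))$ is a holomorphic
map $\Delta\to Y$. Choose $m_j\in C\cap\overline{G\cdot\gamma(s_j)}$. We may assume that $m_j\to m\in C$.

Let $L\subset U\times U$ be the closure of the connected subgroup with Lie algebra $\fl$. Then $G$, embedded as in
section~\ref{kempfness}, is a closed compatible subgroup of $L^\C$. Let $\mu_L$ be the restriction of $\mu_Y$ to the Lie
algebra of $L$. The derived algebra of $L$ is contained in $\fl$, and $\mu_L(m,m)$ vanishes on $\fl$ by \eqref{diagonal}.
Hence $\mu':=\mu_L-\mu_L(m,m)$ is an equivariant momentum map for $L$ whose restriction to $\fl$ agrees with that of
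$\mu_Y$. Let $\cS'\subset Y$ be the set of semistable points for $L^\C$ and $\mu'$, with quotient $\pi'\colon\cS'\to Q'$.

The set $\cS'$ is an $L^\C$-stable open neighborhood of $(m,m)$, and $(m_j,m_j)$ lies in $\overline{G\cdot f(s_j)}$. So
$f(s_j)\in\cS'$ for large $j$, and
\[
\pi'(f(s_j))=\pi'(m_j,m_j)\longrightarrow q:=\pi'(m,m).
\]
By Proposition~\ref{closure}, the closure $\Gamma$ of the graph $\Gamma_0$ of $\pi'\circ f$ is an analytic curve through
$(0,q)$, and $\Gamma\setminus\Gamma_0$ is discrete. In particular no branch of $\Gamma$ lies in a fiber of
$\Gamma\to\Delta$, so this map is open. A small punctured neighborhood of $(0,q)$ in $\Gamma$ is contained in $\Gamma_0$.
Thus $f(s)\in\cS'$ for all small complex $s\ne0$.

Now let such an $s$ be real. We apply \eqref{descent} to the $L^\C$-space $\cS'$. It shows that the closure of
$G\cdot f(s)$, which lies in the diagonal, contains a point $(x,x)$ with $\mu'(x,x)(\xi,-\xi)=0$ for all $\xi\in\ip$. By
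\eqref{diagonal}, $x\in\overline{G\cdot\gamma(s)}\cap\Mp$.
\end{proof}

\begin{proposition}\label{zero}
Let $f\colon M\to Z$ be a real analytic map on a connected real analytic manifold whose image $X$ is $0$-bounded. Then
$X\setminus\cS=X\cap E$ for a real Zariski closed set $E\subset Z$, which can be chosen complex analytic if $\ip$ is a
subalgebra.
\end{proposition}

\begin{proof}
If $X\cap\cS=\emptyset$, take $E=Z$. Otherwise choose a compact $C\subset\Mp$ with $X\cap\cS\subset\cS_G(C)$, and let $E$ be
as in Theorem~\ref{boundary}. Then $A:=f^{-1}(E)$ is a proper real analytic subset of $M$. The nonempty set
$M':=f^{-1}(\cS)$ is open and closed in $M\setminus A$. It suffices to prove that $\overline{M'}$ is open, since then
$\overline{M'}=M$ and $M'=M\setminus A$.

Let $B$ be a coordinate ball around a point of $\overline{M'}$, and choose $x_0\in B\cap M'$. For $x_1\in B\setminus A$ the
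segment from $x_0$ to $x_1$ meets $A$ in finitely many points. Each of the remaining intervals is contained in $M'$ or
disjoint from it. The first is contained in $M'$, and by Lemma~\ref{arc} this property passes from each interval to the
next. Hence $x_1\in M'$. Since $A$ is nowhere dense, $B\subset\overline{M'}$.
\end{proof}

\section{Shifting}\label{shifting}

We return to an arbitrary compatible subgroup $G$ and an arbitrary $\beta\in\ip^*$. An invariant inner product identifies
$\ip^*$ with a subspace of $\fu^*$. Suppose that $U$ and $G$ are connected. According to
\cite[Lemma 7.1 and Proposition 7.2]{HSt07}, the coadjoint orbit $O:=U\cdot\beta$ is a K\"ahlerian manifold with a holomorphic
$\UC$-action and momentum map $\alpha\mapsto-\alpha$, and $G\cdot\beta=K\cdot\beta$ in $O$.

\begin{theorem}\label{relative}
Let $X\subset Z$ be the image of a connected real analytic manifold under a real analytic map. If $X$ is $\beta$-bounded, then
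there is a real Zariski closed set $E\subset Z$ with
\[
X\setminus\cS_G(\Mp(\beta))=X\cap E .
\]
If $\ip$ is a subalgebra of $\fu$, then $E$ can be chosen complex analytic.
\end{theorem}

\begin{proof}
Let $G^0$ be the identity component of the closed group $G$. The set $\cS_G(\Mp(\beta))$ is the union of the sets
$\cS_{G^0}(\Mp(k\cdot\beta))$, where $k\in K$ runs through representatives of the finite group $G/G^0$. Moreover $X$ is
$k\cdot\beta$-bounded for $G^0$. So we may assume that $G$, and then also $U$, is connected.

On $Z\times O$ we use the momentum map $(z,\alpha)\mapsto\mu(z)-\alpha$. Let $\hat\cS$ be the corresponding open set of
semistable points for $G$ at the level $0$. We claim that
\begin{equation}\label{shift}
z\in\cS_G(\Mp(\beta))\iff(z,\alpha)\in\hat\cS\ \text{ for some }\alpha\in K\cdot\beta .
\end{equation}
If $g_j\cdot z\to m\in\Mp(\beta)$, then $(g_j\cdot z,\beta)\in\hat\cS$ for large $j$, and we take $\alpha=g_j^{-1}\cdot\beta$.
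Conversely, let $\alpha\in K\cdot\beta$. Since $K\cdot\beta$ is compact and $G$-stable, every point of the zero fiber in
$\overline{G\cdot(z,\alpha)}$ has the form $k\cdot(m,\beta)$ with $k\in K$ and $m\in\overline{G\cdot z}\cap\Mp(\beta)$. This proves
\eqref{shift}. It also shows that $\hat X:=X\times K\cdot\beta$ is $0$-bounded.

Proposition~\ref{zero} gives a set $\hat E\subset Z\times O$ with $\hat X\setminus\hat\cS=\hat X\cap\hat E$. Arbitrary intersections
of closed complex analytic sets are analytic. Therefore
\[
E:=\bigcap_{\alpha\in K\cdot\beta}\{z\in Z;\ (z,\alpha)\in\hat E\}
\]
is real Zariski closed, and it is complex analytic if $\hat E$ is. By \eqref{shift} it has the required property.
\end{proof}

We restate the main result and complete its proof.

\begin{theorem11}
For every $\beta\in\ip^*$ the complement of $\cS_G(\Mp(\beta))$ is real analytic in $Z\setminus\cE(\beta)$. More precisely, it is real
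Zariski closed in every $\beta$-bounded open subset of $Z$. In particular, if $\Mp(\beta)$ is compact, then $\cS_G(\Mp(\beta))$ is real
Zariski open in $Z$. If $\ip$ is a subalgebra of $\fu$, then all this holds in the complex analytic sense.
\end{theorem11}

\begin{proof}
Let $V\subset Z$ be open and $\beta$-bounded. By resolution of singularities, each irreducible component $V_\nu$ of $V$ is a holomorphic
image of a connected complex manifold. Theorem~\ref{relative} gives sets $E_\nu$ with
\[
V\setminus\cS_G(\Mp(\beta))=\bigcup_\nu V_\nu\cap E_\nu .
\]
If $E_\nu$ is defined by $E'_\nu\subset Z\times Z^c$, then the right hand side is defined by the locally finite union of the analytic sets
$(V_\nu\times V_\nu^c)\cap E'_\nu$ in $V\times V^c$. It is complex analytic if the $E_\nu$ are. Finally, $Z\setminus\cE(\beta)$ is covered by
such sets $V$, and $V=Z$ is allowed if $\Mp(\beta)$ is compact.
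\end{proof}

\section{Examples}

The escape set can be empty although the fibers are not compact.

\begin{example}
Let $Z=V\times Z_0$, where $V$ is a unitary representation with its quadratic momentum map $\mu^V$ and $Z_0$ is compact. Then
$\cE(\beta)=\emptyset$ for all $G$ and all $\beta$. Otherwise there would be a bounded sequence $v_j\in V$ and points
$w_j\in\overline{G\cdot v_j}$ such that $|w_j|\to\infty$ and $\mu^V_\ip(w_j)$ is bounded. Then $v_j/|w_j|\to0$ and
$\mu^V_\ip(w_j/|w_j|)\to0$. This contradicts Proposition~\ref{neighborhood}, applied in $V$ to $C=\{0\}$ and $W=B(0,\frac12)$.
\end{example}

In the next two examples $G=\UC=\C^*$ acts by multiplication on the last factor. They show that analyticity can fail along the escape set.

\begin{example}
Let $D\subset\C^n$ be any open set. Give $Z:=(\C^n\times\C^*)\cup(D\times\C)$ the flat metric and the momentum map
$\mu(x,w)=\frac12|w|^2$. Then $\cS=D\times\C$ and $\cE(0)=\partial D\times\C^*$.
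\end{example}

\begin{example}\label{cantor}
Let $P\subset\C$ be a nonempty compact polar set, for instance a Cantor set of capacity zero. By Evans' theorem there is a probability
measure $\nu$ on $P$ such that
\[
v(x):=\int\log|x-a|\,d\nu(a)-\tfrac12\log(1+|x|^2)
\]
equals $-\infty$ exactly on $P$. The function $v$ tends to $-\infty$ at $P$. On $\mathbb P^1\setminus P$ it is smooth and satisfies
$2i\ddb v=-\omega_1$, where $\omega_1:=i\ddb\log(1+|x|^2)$.

Let $\lambda_1$ be a smooth convex function on $\mathbb R$ with $\lambda_1=0$ on $(-\infty,0]$ and $\lambda_1'=1$ on $[1,\infty)$, and let
$\lambda_2'=\arctan$. On $Z:=\mathbb P^1\times\C^*$ with coordinates $(x,w)$ put $t:=\log|w|$ and
\[
\omega:=2\omega_1+2i\ddb\bigl(\lambda_1(v+t)+\lambda_2(t)\bigr),\qquad
\mu:=\lambda_1'(v+t)+\arctan t .
\]
The terms involving $\lambda_1$ vanish near $P\times\C^*$, so $\omega$ and $\mu$ are smooth. Since
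$\omega\ge\omega_1+2i\ddb\lambda_2(t)$ and $\lambda_2''=1/(1+t^2)$, the form $\omega$ defines a complete K\"ahlerian metric. Its momentum map
is $\mu$.

The orbits are closed. The orbit over $x$ has image $(-\frac\pi2,\frac\pi2)$ if $x\in P$, and $(-\frac\pi2,\frac\pi2+1)$ otherwise. For
$|\beta|<\frac\pi2$ the fiber $\mu^{-1}(\beta)$ is compact and all points are semistable. For $\frac\pi2\le\beta<\frac\pi2+1$ the complement of
the set of semistable points is $\cE(\beta)=P\times\C^*$. It is not analytic if $P$ is infinite. Taking $P$ finite shows that escape does not
force non-analyticity.
\end{example}

\end{document}
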